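# Note on the joint local laws of the number of prime factors: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tenenbaum's upper bound for the number of integers $n$ in a short interval at which given irreducible polynomials have prescribed numbers of prime factors. All the uniformity in the coefficients is retained. The prime factors are separated according to their rank rather than the size of their product, and the bound then follows from one application of the upper bound sieve.

Write $\omega(n)$ for the number of distinct primes dividing an integer $n$, with $\omega(0)=\infty$, and put $\log_2=\log\log$. Goudout [4] showed that, as far as upper bounds go, $\omega(n)$ and $\omega(n+1)$ behave independently: for fixed $R>0$ and $1\leqslant k,\ell\leqslant R\log_2x$,

$$\sum_{\substack{n\leqslant x\\ \omega(n)=k,\ \omega(n+1)=\ell}}1\ll \frac{x}{(\log x)^2}\,\frac{(\log_2x)^{k-1}}{(k-1)!}\,\frac{(\log_2x)^{\ell-1}}{(\ell-1)!}.$$

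Tenenbaum [12] extended this to short intervals and to several polynomials of any degree. His proof follows Erdős [3]: the prime power factors are multiplied together, smallest primes first, until their product reaches a fixed power of $x$. Three classes of integers result. The first is treated by the sieve, the second by Stewart's bound [11] for polynomial congruences modulo prime powers, and the third by the sieve again, followed by an estimate for a weighted sum over friable integers. The same decomposition underlies the general mean value bounds of [10], [9], [6] and [1], and its squarefree form is used in [7].

The purpose of this note is to prove Tenenbaum's theorem without that decomposition. We take the last index $h$ for which the $h$-th largest prime factor exceeds $z^{1/h^2}$, where $z$ is a small power of $x$. The remaining primes automatically have a product at most $z$. Ignoring the $h$ largest costs a factor exponential in $h$, but their presence in a range of primes whose reciprocal sum is $O(\log 2h)$ saves a factorial. All values of $h$ are treated alike, and the only tools are the upper bound sieve and Mertens' formula.

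I have not seen this cut used for such problems, but its ingredients are classical. Thresholds that decrease with the rank of a prime factor come from Brun's sieve. A factorial saving from a cluster of prime factors appears in Elsholtz and Tao's version of Erdős's argument [2, Theorem 7.1]. Representing many prime factors by a small divisor is the idea behind the inequalities of van der Corput and Landreau [8]. From [12] we keep the separate treatment of the primes dividing the discriminant or the leading coefficient, and the comparison (8) below.

Let $Q_1,\dots,Q_r\in\mathbb Z[X]$ be irreducible and pairwise coprime, and suppose that none of them has a fixed prime divisor. Their product $Q=Q_0$ has degree $g$, leading coefficient $\beta$ and discriminant $D\neq0$. Let $\|Q\|$ be the largest modulus of a coefficient of $Q$. For $0\leqslant j\leqslant r$, let $\varrho_j(q)$ count the roots of $Q_j$ modulo $q$. Thus $\varrho_j(p)\leqslant\varrho_0(p)\leqslant g$, where $p$ always stands for a prime. Put

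$$\varphi_0(q):=q\prod_{p\mid q}\Big(1-\frac{\varrho_0(p)}p\Big).$$

Finally, let $M:=M_1+\dots+M_r$, where the $M_j$ are any positive numbers such that

$$\Big|\sum_{p\leqslant t}\frac{\varrho_j(p)}p-\log_2t\Big|\leqslant M_j\qquad(t\geqslant2,\ 1\leqslant j\leqslant r).\tag{1}$$

Such numbers exist by the prime ideal theorem.

**Theorem 1** (Tenenbaum). *Let $R>0$, $r\geqslant1$ and $0<\alpha\leqslant1$. If $x\geqslant\|Q\|$, $x^\alpha\leqslant y\leqslant x$, and $k_1,\dots,k_r$ are integers in $[1,R\log_2x]$, then*

$$\sum_{\substack{x<n\leqslant x+y\\ \omega(Q_j(n))=k_j\ (1\leqslant j\leqslant r)}}1\ll\Big(\frac{\beta D}{\varphi_0(\beta D)}\Big)^K\frac{\mathrm e^My}{(\log x)^r}\prod_{1\leqslant j\leqslant r}\frac{(\log_2x+M_j)^{k_j-1}}{(k_j-1)!}.\tag{2}$$

*Here $K=r+\mathrm e^g(R+1)^r$, and the implied constant depends only on $\alpha$, $R$, $r$, $g$.*

*Remarks.* (i) The hypothesis in [12] is $x\geqslant c_0\|Q\|$, with $c_0$ and $K$ unspecified. We shall prove (2) with $\beta D/\varphi_0(\beta D)$ replaced by $\mathrm e^\sigma$, where

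$$\sigma:=\sum_{p\mid\beta D}\frac{\varrho_0(p)}p.$$

This factor is no larger, and it stays finite when $\varphi_0(\beta D)=0$. The product $Q$ may have fixed divisors, as $X(X+1)$ does.

(ii) The constant coefficient is missing from the definition of $\|Q\|$ in the arXiv version of [12]. This is a misprint: the proof there needs it, and so does the statement. Indeed, take $Q=X+b$ with $1\leqslant b\leqslant T$ and $\log_2T=3\log_2x$. By the normal order of $\omega$, some $b$ and some $k_1\in[2\log_2x,4\log_2x]$ make the left side of (2) $\gg y/\log_2x$, whereas the right side is $\ll y/(\log x)^{1/3}$.

*Proof.* All constants may depend on $\alpha,R,r,g$, and on nothing else. Put

$$z:=x^{\alpha/4},\quad A:=(R+1)^r,\quad B:=\frac{16g}\alpha,\quad L_j:=\log_2x+M_j,\quad P:=\prod_{1\leqslant j\leqslant r}\frac{L_j^{k_j-1}}{(k_j-1)!}.$$

The hypothesis on the $k_j$ forces $x>\mathrm e$. Hence every $n$ counted in (2) satisfies

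$$0<|Q_j(n)|\leqslant|Q(n)|\leqslant(g+1)x(2x)^g\leqslant x^{4g}=z^B.$$

Let $\operatorname{rad}a:=\prod_{p\mid a}p$. We may assume that $\operatorname{rad}Q_j(n)>z^2$ for every $j$. Indeed, by Rankin's device, the number of positive integers $a\leqslant z^B$ with $\operatorname{rad}a\leqslant z^2$ is at most

$$\sum_{a\geqslant1}\frac z{a^{1/B}}\,\frac{z^2}{\operatorname{rad}a}=z^3\prod_p\Big(1+\frac1{p(p^{1/B}-1)}\Big)\ll yx^{-\alpha/4},$$

and $|Q_j|$ takes each value at most $2g$ times. This contribution is acceptable, since $k_j\leqslant R\log_2x\leqslant RL_j$ gives $P\geqslant\prod_jR^{1-k_j}\geqslant(\log x)^{-R\log A}$.

We now make the cut. Let $p_1>p_2>\dots>p_s$ be the primes dividing $Q(n)$. Their product exceeds $z^2$ and $\sum_{i\geqslant1}1/i^2<2$, so there is a largest index $h\geqslant 1$ such that $p_h>z^{1/h^2}$. Define

$$w:=z^{1/h^2},\qquad m:=\lfloor h/B\rfloor,\qquad d:=\prod_{h<i\leqslant s}p_i,\qquad f:=\prod_{h-m<i\leqslant h}p_i.$$

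For $i>h$ we have $p_i\leqslant z^{1/i^2}<w$. Thus exactly $h$ prime factors of $Q(n)$ exceed $w$, and $d$ is the product of the others. As $f$ is made of the $m$ smallest of these $h$ primes,

$$d\leqslant\prod_{i\geqslant2}z^{1/i^2}\leqslant z,\qquad f\leqslant(p_1\cdots p_h)^{m/h}\leqslant z^{Bm/h}\leqslant z.\tag{3}$$

If $p\nmid\beta D$, then $Q$ has no multiple root modulo $p$, so no two of $Q_1,\dots,Q_r$ share a root modulo $p$. Therefore

$$d=d_0d_1\cdots d_r,\qquad d_0:=(d,\beta D),\qquad d_j:=(d/d_0,Q_j(n))\quad(1\leqslant j\leqslant r).$$

Each $Q_j(n)$ is divisible by at least one of $p_1,\dots,p_h$, because its radical exceeds $d$. Its other prime factors divide $d_0d_j$. Consequently, for $1\leqslant j\leqslant r$,

$$\omega(d_j)=k_j-1-\ell_j\quad\text{with}\quad0\leqslant\ell_j<h+\omega(d_0).\tag{4}$$

To count the $n$ with given $h,f,d_0,\dots,d_r$, we use the upper bound sieve in the following standard form [5, Theorem 2.2]. *Let $1\leqslant w\leqslant Y$. If $\nu(p)\leqslant g$ residue classes modulo each prime $p\leqslant w$ are removed from an interval of length $Y$, then the number of integers left is*

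$$\ll_gY\exp\Big\{-\sum_{p\leqslant w}\frac{\nu(p)}p\Big\}.\tag{5}$$

The integers to be counted lie in $\varrho_0(f)\prod_{0\leqslant j\leqslant r}\varrho_j(d_j)$ classes modulo the squarefree number $q:=fd$. In one such class, write $n=b+qu$. By (3), $u$ lies in an interval of length $y/q\geqslant z^2\geqslant w$. If $p\leqslant w$ and $p\nmid q$, then $p\nmid Q(n)$, so $u$ avoids $\varrho_0(p)$ classes modulo $p$.

The sum $\varrho_1(p)+\dots+\varrho_r(p)$ equals $\varrho_0(p)$ when $p\nmid\beta D$, and it never exceeds $r\varrho_0(p)$. Hence (1) gives

$$\sum_{\substack{p\leqslant w\\ p\nmid q}}\frac{\varrho_0(p)}p\geqslant r\log_2w-M-r\sigma-\sum_{p\mid q}\frac gp.$$

This also holds for $1<w<2$, when the right side is negative. Since $\log w=\alpha(\log x)/(4h^2)$, it follows from (5) that the number of $n$ with given $h,f,d_0,\dots,d_r$ is

$$\ll\frac{\mathrm e^{M+r\sigma}y}{(\log x)^r}\,h^{2r}\,\gamma_0(f)\prod_{0\leqslant j\leqslant r}\gamma_j(d_j),\qquad\text{where}\quad\gamma_j(a):=\prod_{p\mid a}\frac{\varrho_j(p)\,\mathrm e^{g/p}}p.\tag{6}$$

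It remains to sum (6). By the multinomial theorem, the sum of $\gamma_j(a)$ over the products $a$ of $\kappa$ distinct primes from a set $\mathcal P$ is at most

$$\frac1{\kappa!}\Big(\sum_{p\in\mathcal P}\gamma_j(p)\Big)^\kappa.\tag{7}$$

The $m$ prime factors of $f$ lie in $(w,z]$, and $\log z/\log w=h^2$. By Mertens' formula, $\sum_{w<p\leqslant z}\gamma_0(p)\leqslant C\log2h$ for some constant $C$. So (7) gives

$$\sum_f\gamma_0(f)\leqslant\frac{(C\log2h)^m}{m!}.$$

For $1\leqslant j\leqslant r$, we have $\gamma_j(p)=\varrho_j(p)/p+O(1/p^2)$, whence $\sum_{p\leqslant x}\gamma_j(p)\leqslant L_j+c$ for some constant $c>0$. By (7) and the inequality $k_j\leqslant RL_j$, the sum of $\gamma_j(d_j)$ over the $d_j$ with $k_j-1-\ell$ prime factors, where $0\leqslant\ell<k_j$, is at most

$$\frac{(L_j+c)^{k_j-1-\ell}}{(k_j-1-\ell)!}\leqslant\mathrm e^{cR}R^\ell\,\frac{L_j^{k_j-1}}{(k_j-1)!}.\tag{8}$$

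In the range allowed by (4), the powers $R^\ell$ add up to at most $(R+1)^{h+\omega(d_0)}$. Therefore

$$\sum_{d_0,\dots,d_r}\ \prod_{0\leqslant j\leqslant r}\gamma_j(d_j)\ll P\sum_{d_0\mid\beta D}\mu(d_0)^2\gamma_0(d_0)A^{h+\omega(d_0)}=PA^h\prod_{p\mid\beta D}\big(1+A\gamma_0(p)\big)\leqslant PA^h\exp(A\mathrm e^g\sigma).$$

Since $K=r+A\mathrm e^g$, the total contribution of (6) is

$$\ll\frac{\mathrm e^{K\sigma+M}yP}{(\log x)^r}\sum_{h\geqslant1}h^{2r}A^h\,\frac{(C\log2h)^{\lfloor h/B\rfloor}}{\lfloor h/B\rfloor!}.$$

This series depends only on $\alpha,R,r,g$. It converges, because the logarithm of its general term is $-(1/B+o(1))\,h\log h$ as $h\to\infty$. As $\mathrm e^\sigma\leqslant\beta D/\varphi_0(\beta D)$, this proves (2). □
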